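\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\aso}{\mathfrak{so}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tp}{^{\mathrm{t}}}
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\av}[1]{\langle #1\rangle}
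\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Harmonic self-maps of orthogonal groups]{Harmonic self-maps of orthogonal groups with prescribed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct harmonic self-maps of $\SO(n)$ of any odd degree $d$ for all even $n\ge(2+\abs{d})^c$, where $c$ is an absolute constant, by perturbing products of reflections. More generally, each $k$-map of $\SO(n)$ considered by P\"uttmann and Siffert is homotopic to a harmonic map if $n\ge(2+\abs{k})^c$. For every integer $d$ and every $n\ge (2+\abs{d})^c$, the group $\SO(n)$ has a harmonic self-map of degree $d$ if and only if it has a continuous one.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we show that every odd integer $d$ is the degree of a harmonic self-map of $\SO(n)$ as soon as $n$ is even and exceeds a fixed power of $2+\abs{d}$. In the same range, for even and for odd $n$, we determine all degrees of harmonic self-maps. Harmonic maps are smooth throughout, and both domain and target carry the biinvariant metric $\frac12\tr X\tp Y$.

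\smallskip

By the theorem of Eells and Sampson \cite{es}, every homotopy class of maps between closed manifolds contains a harmonic map if the target has non-positive curvature. No comparable theorem is available for compact simple Lie groups. Most known examples are found as in the work of Smith \cite{smith} on spheres, by imposing enough symmetry to obtain an ordinary differential equation.

\smallskip

For the orthogonal groups this was done by P\"uttmann and Siffert \cite{ps}. Let $G\subset\SO(n)$ act on $\Sph^{n-1}$ with cohomogeneity one, the principal orbits having $g$ distinct principal curvatures with multiplicities $m_0,m_1$. The two-sided action of $G\times\SO(n-1)$ on $\SO(n)$ is then called a {\em $(g,m_0,m_1)$-action}. For $k\equiv1\bmod 2g$ it has an equivariant self-map, the {\em $k$-map} of P\"uttmann \cite{puttmann}, which multiplies the parameter of the normal geodesics by $k$. According to \cite[Theorem\,D]{ps}, the $k$-map is itself harmonic only for $k=1$ and, if $m_0=m_1$, for $k=1-2g$. This gives the degree $-3$ on $\SO(4\ell+2)$, and the degrees $-5$, $-7$, $-11$ on some groups with $n\le26$. Siffert constructed further equivariant harmonic self-maps of small orthogonal groups \cite{siffertone,siffertthree} and of $\SU(3)$ \cite{sifferttwo}. As far as we know, no degree of absolute value greater than $11$ has been realized for any $n\ge5$, and none of absolute value greater than $3$ for any $n>26$.

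\smallskip

We keep the homotopy classes of the $k$-maps but give up the cohomogeneity one symmetry. In the following statements $c$ is a sufficiently large absolute constant.

\begin{thma}
If $n\ge(2+\abs{k})^c$ and $k\equiv1\bmod 2g$, then the $k$-map of any $(g,m_0,m_1)$-action on $\SO(n)$ is homotopic to a harmonic map.
\end{thma}

For $g=1$ and even $n$ the $k$-map exists for every odd $k$ and has degree $k$. Apart from trivial cases, no further degrees are possible in this range.

\begin{thmb}
Let $d\in\Z$ and $n\ge(2+\abs{d})^c$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\SO(n)$ has a harmonic self-map of degree $d$.
\item[(ii)] $\SO(n)$ has a continuous self-map of degree $d$.
\item[(iii)] $(n$ is even and $d$ is odd$)$, or $d\in\{0,1\}$, or $(d=-1$ and $n\equiv3\bmod4)$.
\end{enumerate}
\end{thmb}

The harmonic maps are close to explicit polynomial maps. Let $x_1,\dots,x_n$ denote the columns of $x\in\SO(n)$, and let $\sigma_u=1-2uu\tp$ be the reflection along a unit vector $u$.

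\begin{thmc}
Let $h\ge1$, $\epsilon_1,\dots,\epsilon_h\in\{\pm1\}$ and $n\ge(2h)^c$. There are diagonal matrices $\chi_1,\dots,\chi_h\in\OO(n)$ with $\det\chi_I=\epsilon_I$ and a harmonic map $\psi:\SO(n)\to\OO(n)$ which differs from
\begin{gather*}
 w(x)=\sigma_{u_1}\sigma_{u_2}\cdots\sigma_{u_{3h}}\,x,\qquad u_i=\chi_{\lceil i/3\rceil}\,x_i,
\end{gather*}
by at most $n^{-1/6}$ in the operator norm at every point. In particular, $\psi$ is homotopic to $w$.
\end{thmc}

The proof is a Lyapunov-Schmidt reduction whose large parameter is the dimension. A Cayley transform turns the harmonic map equation into a semilinear system for a skew-symmetric matrix, and $w$ into an approximate solution. We invert the linear part off a finite dimensional space by means of dimension-free inequalities for the heat semigroup \cite{bgl,wang}. The remaining finite dimensional equation can be computed to leading order, and it has a non-degenerate zero at $w$.

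\smallskip

The restrictions in Theorem\,B are topological. They follow from Hodgkin's theorem \cite{hodgkin} and the argument of Adams and Atiyah \cite{aa} for the Hopf invariant, and may well be known.

\begin{thmd}
Let $n\ge16$, $\ell=\lfloor n/2\rfloor$, and let $d$ be the degree of a continuous self-map of $\SO(n)$. If $d$ is even, then $2^{\ell-2}$ divides $d$. If $n$ is odd and an odd prime $p$ divides $d$, then $p^{\lfloor(n-1)/(p-1)\rfloor}$ divides $d$. If $n\equiv1\bmod4$, then $d\neq-1$.
\end{thmd}

One would like to have Theorem\,A without any lower bound on $n$. We have not been able to prove or disprove this. In particular, we do not know whether a fixed group $\SO(n)$, $n\ge5$, has harmonic self-maps of infinitely many degrees. We have not tried to compute $c$.

\smallskip

In Section\,\ref{kmaps} we choose the matrices $\chi_I$ and deduce Theorem\,A from Theorem\,C. The semilinear system is derived in Section\,\ref{tension} and evaluated on a family of approximate solutions in Section\,\ref{approx}. Section\,\ref{linear} contains the linear estimates and Section\,\ref{nonlinear} the proof of Theorem\,C. Theorems\,D and~B are proved in Section\,\ref{degrees}.

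\bigskip

\section{The $k$-maps and products of reflections}
\label{kmaps}
In this section we compare the homotopy classes of the $k$-maps with those of the maps $w$.

\smallskip

Given a $(g,m_0,m_1)$-action, we may assume that $\gamma(t)=e_1\cos t+e_2\sin t$ is a normal geodesic of $\Sph^{n-1}$ that starts in a singular orbit. Let $\tilde\gamma(t)$ be the rotation by $t$ in the $(e_1,e_2)$-plane. The $k$-map of $\Sph^{n-1}$ is $A\gamma(t)\mapsto A\gamma(kt)$ and exists for $k\equiv1\bmod g$. The $k$-map of $\SO(n)$ is $A\tilde\gamma(t)B^{-1}\mapsto A\tilde\gamma(kt)B^{-1}$. Here $A\in G$, and $B\in\SO(n-1)$ fixes $e_1$. A $k$-map has degree $k$ if both singular orbits have odd codimension, and its degree lies in $\{0,\pm1\}$ in all other cases \cite{puttmann,ps}.

Put $\sigma=\sigma_{e_1}$ and define $\xi:\Sph^{n-1}\to\SO(n)$ by $\xi(u)=\sigma_u\sigma$.

\begin{lemma}
\label{kclass}
The $k$-map of $\SO(n)$ is homotopic to $x\mapsto\xi(x_1)^jx$ for an integer $j$ with $2\abs{j}\le\max\{4,\abs{k-1}\}$.
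\end{lemma}

\begin{proof}
Let $\Phi$ be the $\frac{k+1}{2}$-map of $\Sph^{n-1}$. Since $\sigma_{\gamma(t')}\sigma_{\gamma(t)}=\tilde\gamma(2t'-2t)$, the $k$-map of $\SO(n)$ is
$x\mapsto\sigma_{\Phi(x_1)}\sigma_{x_1}x=\xi(\Phi(x_1))\,\xi(x_1)^{-1}x$.
Pointwise multiplication induces the addition in $\pi_{n-1}(\SO(n))$. Hence we can take $j=\deg\Phi-1$.
\end{proof}

We now fix $h$ and the signs $\epsilon_I$. Let $S$ be an elementary abelian $2$-group of order $q$ with $2h<q\le4h$, and fix $s_0\in S\smallsetminus\{0\}$. Choose distinct non-trivial characters $\chi_1,\dots,\chi_h$ of $S$ with $\chi_I(s_0)=\epsilon_I$. Let $m$ be the largest even integer with $qm<n$, and split
\begin{gather*}
 \R^n=\bigoplus_{s\in S}\R^{n_s},\qquad n_{s_0}=m+1,\qquad n_s=m\ \text{ for } s\neq0,s_0.
\end{gather*}
Then $\abs{n_s-n/q}\le2q$ for all $s$. We identify a function $F:S\to\R$ with the diagonal matrix that acts on $\R^{n_s}$ by $F(s)$. With this identification $\det\chi_I=\chi_I(s_0)=\epsilon_I$. These are the matrices of Theorem\,C.

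\begin{lemma}
\label{wclass}
If the signs $\epsilon_I$ alternate, then $\sigma^hw$ is homotopic to $x\mapsto\xi(x_1)^jx$ with $j=-\epsilon_hh$.
\end{lemma}

\begin{proof}
We have $x_i=xe_i$. Moving each $e_i$ to $e_1$ in the sphere, we deform the three reflections that involve $\chi_I$ to $\sigma_{\chi_Ix_1}^3=\sigma_{\chi_Ix_1}$. Next we move $\chi_I$ in $\OO(n)$ to $1$ or to $\sigma$. This factor then becomes $\sigma_{x_1}$ if $\epsilon_I=1$ and $\sigma\sigma_{x_1}\sigma$ if $\epsilon_I=-1$. The alternating product of these is $\sigma^h(\sigma_{x_1}\sigma)^j$.
\end{proof}

Left multiplication by $\sigma$ is an isometry of $\OO(n)$, and $j=0$ corresponds to the identity. Hence Theorem\,C and the two lemmas imply Theorem\,A, after enlarging~$c$.

\bigskip

\section{The tension field of a Cayley transform}
\label{tension}
In this section we replace the harmonic map equation by a system for a map with values in a vector space.

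\smallskip

For $X\in\aso(n)$ let $\partial_Xf(x)=\frac{d}{dt}f(e^{tX}x)_{\vert t=0}$. Let $X_\nu$ be an orthonormal basis of $\aso(n)$ and $\partial_\nu=\partial_{X_\nu}$. The Laplacian is $\Delta=\sum\partial_\nu^2$, and it commutes with every $\partial_X$. We write $u\wedge v=uv\tp-vu\tp$ and $\sk F=F-F\tp$. The identities
\begin{gather}
\label{casimir}
 \sum_\nu X_\nu FX_\nu=F\tp-\tr F,\qquad \av{u\wedge v,X}=\av{u,Xv}
\end{gather}
hold for all $n\times n$-matrices $F$ and all $u,v\in\R^n$. For symmetric $F$ they give
\begin{gather}
\label{laplace}
 \Delta x_i=-(n-1)x_i,\qquad \Delta\av{x_i,Fx_j}=-2n\av{x_i,Fx_j}+2\delta_{ij}\tr F.
\end{gather}

Let $\iota:\R^n\to\R^n\oplus\R^r$ be the inclusion and $E=\iota\iota\tp$. We extend the elements of $\aso(n)$ by zero to $\R^{n+r}$. Consider a map $Z:\SO(n)\to\aso(n+r)$ such that $M=E+Z$ is everywhere invertible, and a constant matrix $\Theta=\diag(0,\dots,0,\theta_1,\dots,\theta_r)$. We define
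\begin{gather*}
 f_Z=2\iota\tp M^{-1}\iota-1,\qquad Q=\sum_\nu\partial_\nu Z\,M^{-1}(X_\nu M-\partial_\nu Z),\\
 T(Z,\Theta)=\Delta Z+\Theta Z+Z\Theta+\sk Q.
\end{gather*}

\begin{lemma}
\label{cayley}
The map $f_Z$ has values in $\OO(n)$. If $T(Z,\Theta)=0$, then $\psi(x)=f_Z(x)\,x$ is harmonic.
\end{lemma}

\begin{proof}
Put $f=f_Z$ and $R=M^{-1}\iota$. From $M+M\tp=2\iota\iota\tp$ we get $f\tp\iota\tp M^{-1}=R\tp$. This implies $f\tp f=1$ and
\begin{gather*}
 \alpha_\nu:=f^{-1}\partial_\nu f=-2R\tp\,\partial_\nu Z\,R.
\end{gather*}
A map $\psi$ into a group with a biinvariant metric is harmonic if and only if the form $d\psi\,\psi^{-1}$ is coclosed. Here $\partial_\nu\psi\,\psi^{-1}=f(\alpha_\nu+X_\nu)f^{-1}$. So the condition is that $\sum(\partial_\nu\alpha_\nu+[\alpha_\nu,X_\nu])$ vanishes. Using $\partial_\nu R=-M^{-1}\partial_\nu Z\,R$ and $\iota X_\nu=X_\nu MR$ we find
\begin{align*}
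 \partial_\nu\alpha_\nu&=-2R\tp\bigl(\partial_\nu^2Z-\sk(\partial_\nu Z\,M^{-1}\partial_\nu Z)\bigr)R,\\
 [\alpha_\nu,X_\nu]&=-2R\tp\sk(\partial_\nu Z\,M^{-1}X_\nu M)R.
\end{align*}
Finally, $\Theta ZR=\Theta MR=\Theta\iota=0$. Hence the sum equals $-2R\tp T(Z,\Theta)R$.
\end{proof}

Let $A_i$ and $B_{ij}=-B_{ji}$, $1\le i,j\le r$, be diagonal $n\times n$-matrices, where $r\le n$. Put
\begin{gather*}
 Z[A,B]=\begin{pmatrix}0&U\\-U\tp&\Omega\end{pmatrix},\qquad U=(A_1x_1,\dots,A_rx_r),\qquad\Omega_{ij}=\av{x_i,B_{ij}x_j}.
\end{gather*}
With $H_{ij}=A_iA_j+B_{ij}$, the matrix $U\tp U+\Omega$ has the entries $\av{x_i,H_{ij}x_j}$. If it has an inverse $N$, then
\begin{gather}
\label{inverse}
 M^{-1}=E+\begin{pmatrix}-U\\1\end{pmatrix}N\begin{pmatrix}U\tp&1\end{pmatrix},\qquad f_Z=1-2UNU\tp.
\end{gather}
We introduce the following elements of $\aso(n)$:
\begin{align*}
 \lambda_{ij}&=B_{ij}x_i\wedge x_j-x_i\wedge H_{ij}x_j,\\
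 \mu_{ij}&=A_ix_i\wedge A_jx_j-H_{ij}x_i\wedge x_j+x_i\wedge B_{ij}x_j.
\end{align*}
Superscripts denote the blocks of a matrix with respect to $\R^n\oplus\R^r$.

\begin{lemma}
\label{exact}
The block $T^{11}$, the columns of $T^{12}$ and the entries of $T^{22}$ of $T=T(Z[A,B],\Theta)$ are
\begin{align*}
 T^{11}&=\sum_{l,m}N_{lm}\bigl(A_lA_mx_m\wedge x_l-A_lx_m\wedge A_mx_l\bigr),\\
 T^{12}_i&=(\theta_i-n)A_ix_i+(\tr A_i)x_i+\sum_{l,m}N_{lm}\bigl(A_l\mu_{mi}x_l-[A_m,\lambda_{il}]x_m\bigr),\\
 T^{22}_{ij}&=(\theta_i+\theta_j-2n)\Omega_{ij}-(\tr A_i)\av{x_i,A_jx_j}+(\tr A_j)\av{x_i,A_ix_j}\\
 &\qquad+\sum_{l,m}N_{lm}\bigl(\av{\lambda_{il},\mu_{mj}}-\av{\lambda_{jl},\mu_{mi}}\bigr).
\end{align*}
\end{lemma}

\begin{proof}
Write $X=X_\nu$ and denote $\partial_\nu$ by a dot. By (\ref{inverse}), the $\nu$-th summand of $Q$ is
\begin{multline*}
 \begin{pmatrix}0&0\\-\dot U\tp X&\dot U\tp\dot U-\dot U\tp XU\end{pmatrix}\\
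 +\begin{pmatrix}\dot U\\ \dot U\tp U+\dot\Omega\end{pmatrix}N
 \begin{pmatrix}U\tp X+\dot U\tp&\ U\tp XU-U\tp\dot U-\dot\Omega\end{pmatrix}.
\end{multline*}
The $l$-th column of $\dot U$ is $A_lXx_l$, the $m$-th row of $U\tp X+\dot U\tp$ is $([A_m,X]x_m)\tp$, and
\begin{gather*}
 (\dot U\tp U+\dot\Omega)_{ij}=\av{\lambda_{ij},X},\qquad(U\tp XU-U\tp\dot U-\dot\Omega)_{ij}=\av{\mu_{ij},X}.
\end{gather*}
By (\ref{casimir}) we have $\sum X_\nu A_iX_\nu x_i=(A_i-\tr A_i)x_i$ and $\sum X_\nu u(X_\nu v)\tp=\av{u,v}-vu\tp$. We sum over $\nu$, form $\sk Q$, and add $\Delta Z$ as given by (\ref{laplace}).
\end{proof}

\begin{remark}
If $r=1$ and $A_1$ is an involution with trace zero, then $\lambda_{11}=\mu_{11}=0$, and $T$ vanishes for $\theta_1=n$. Up to an isometry, the resulting map $\sigma_{A_1x_1}x$ is the harmonic $-3$-map of \cite{ps}.
\end{remark}

\bigskip

\section{A family of approximate solutions}
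\label{approx}
In this section we embed $w$ into a finite dimensional family and expand $T$ along this family.

\smallskip

From now on $r=3h$. The indices $i,j,l,m$ run from $1$ to $r$, and $I,J$ run from $1$ to $h$. We say that $i$ lies in the triple $I=\lceil i/3\rceil$. The data $A_i$, $B_{ij}$, $\theta_i$ will depend only on the triples of their indices and are then also written $A_I$, $B_{IJ}$, $\theta_I$.

{\em Up to the end of Section\,\ref{nonlinear}, the constants $C$ and the constants implied by $O(\cdot)$ do not depend on $n$ and are bounded by a fixed power of $2h$. We assume that $n$ exceeds a sufficiently high fixed power of $2h$.} Note that $q,r\le4h$, so that sums over columns, triples or characters are harmless. The norm $\abs{Z}$ is the Hilbert-Schmidt norm, and $\abs{\nabla Z}^2=\sum\abs{\partial_\nu Z}^2$.

\smallskip

Let $\cD$ be the algebra of functions on $S$, and $\cD'$ the span of the non-trivial characters. For $F\in\cD$ let $\av{F}$ be the mean of $F$ over $S$, let $\abs{F}^2=\av{F^2}$, and let $\tau(F)=\frac1n\tr F$. Then $\tau(F)=\av{F}+O(\abs{F}/n)$. Let $y=y(x)$ be the vector with the components
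\begin{gather*}
 \av{x_i,\chi x_j}-\delta_{ij}\tau(\chi),\qquad 1\le i,j\le r,\quad\chi\text{ a character of }S.
\end{gather*}
Thus $\av{x_i,Fx_j}-\delta_{ij}\tau(F)$ is a linear function of $y$ for each $F\in\cD$. By (\ref{casimir}) and (\ref{laplace}),
\begin{gather}
\label{y}
 \abs{y}\le C,\qquad\abs{\nabla y}\le C,\qquad\Delta y=-2ny.
\end{gather}

The parameters of our family are $p=(p',p'')$, where $p'=(z_I,a_I)$ and $p''=(\beta_I,b_{IJ})$. Here $z_I,\beta_I\in\R$, the $a_I\in\cD'$ satisfy $\av{a_I\chi_I}=0$, and $b_{IJ}=-b_{JI}\in\cD'$. We always assume
\begin{gather}
\label{box}
 \abs{p'}\le n^{-2/5},\qquad\abs{p''}\le n^{-1/5}.
\end{gather}
Put $B_{II}=0$ and
\begin{gather*}
 \theta_I=n-4+z_I,\qquad A_I=\chi_I+a_I+c_I,\qquad B_{IJ}=-B_{JI}=\chi_I\chi_J+b_{IJ}\quad(I<J),
\end{gather*}
where the number $c_I=O(1/n)$ is determined by
\begin{gather}
\label{trace}
 \tr A_I=\beta_I+3\sum_J\av{b_{IJ}\chi_J}.
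\end{gather}
Let $Z_p=Z[A,B]$, and let $\Theta_p$ be the matrix with these $\theta_i$.

\smallskip

Suppose for a moment that $a_I$, $b_{IJ}$ and $c_I$ are all zero. Then the columns of $U$ are the unit vectors $u_i$ of Theorem\,C, and $U\tp U+\Omega=1+2W$, where $W$ is the strictly upper triangular part of $U\tp U$. Expanding $N=\sum(-2W)^m$ we obtain
\begin{gather*}
 1-2UNU\tp=\sigma_{u_1}\cdots\sigma_{u_r},\qquad N_{ij}=-2\av{u_i,\sigma_{u_{i+1}}\cdots\sigma_{u_{j-1}}u_j}\quad(i<j).
\end{gather*}
The first formula is the compact WY representation from numerical linear algebra \cite{svl}. The second shows $\abs{N_{ij}}\le2$. By (\ref{inverse}) and a Neumann series we arrive at the following statement.

\begin{lemma}
\label{close}
If $\abs{Z-Z_p}\le n^{-1/5}$, then $M=E+Z$ is invertible, and $M^{-1}=O(1)$ and $f_Z(x)x-w(x)=O(n^{-1/5})$ in the operator norm. In particular, $N=O(1)$ for $Z=Z_p$.
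\end{lemma}

We define linear maps $\cJ'$ and $\cJ''$ by $\cJ'p'=(\hat a_I)$ and $\cJ''p''=(\beta_I,\hat b_{IJ})$, where
\begin{align*}
 \hat a_I&=z_I\chi_I-4a_I+6\sum_{J\neq I}\bigl(\av{a_I\chi_J}+\av{a_J\chi_I}\bigr)\chi_J,\\
 \hat b_{IJ}&=-4b_{IJ}-4\av{b_{IJ}\chi_I\chi_J}\chi_I\chi_J-\av{b_{IJ}\chi_I}\chi_I-\av{b_{IJ}\chi_J}\chi_J-\beta_I\chi_J+\beta_J\chi_I.
\end{align*}
If we identify $p'$ with $(z_I\chi_I+a_I)\in(\cD')^h$, then $\cJ'$ is symmetric with eigenvalues among $1$, $-4$, $8$. The map $\cJ''$ is triangular in the basis of characters, with diagonal entries among $1$, $-4$, $-5$, $-8$. Hence both maps are isomorphisms with inverses of norm $O(1)$.

\begin{lemma}
\label{expansion}
There are real numbers $\hat\beta_I=\beta_I+O(n^{-2/5})$ such that the remainder $R_p=T(Z_p,\Theta_p)-Z[\hat a+\hat\beta,\hat b]$ satisfies
\begin{gather*}
 R_p^{11}=O(\abs{y}+n^{-2/5}),\quad R_p^{12}=O(\abs{y}+n^{-4/5}),\quad R_p^{22}=O(\abs{y}^2+n^{-2/5}\abs{y}).
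\end{gather*}
\end{lemma}

\begin{proof}
We use Lemma\,\ref{exact}. The scalar coefficients that occur there are polynomials of bounded degree in $y$ and $N$. Since $N^{-1}$ is affine in $y$ and $N=O(1)$, they can be expanded in $y$ with uniform remainders. At $y=0$ the matrix $N$ is diagonal with entries $1/\tau(A_l^2)=1+O(n^{-4/5})$. Let $\approx$ denote equality up to $O(\abs{y}+n^{-4/5})$.

First, $T^{11}\approx\sum A_l^2x_l\wedge x_l=O(n^{-2/5})$.

\smallskip

Next we consider $T^{12}$. For $j\neq i$ we have
\begin{gather*}
 \mu_{ji}x_j\approx\bigl(B_{ij}+\av{A_iA_j}\bigr)x_i,\qquad\lambda_{ij}x_j\approx\bigl(B_{ij}-\av{A_iA_j}\bigr)x_i,\\
 \lambda_{ij}A_jx_j\approx-\av{H_{ij}A_j}x_i.
\end{gather*}
From $\lambda_{ii}=-\mu_{ii}=A_i^2x_i\wedge x_i$ we get $\lambda_{ii}x_i\approx(A_i^2-1)x_i$ and $\lambda_{ii}A_ix_i\approx-\av{A_i^3}x_i$. Therefore, if $i$ lies in the triple $I$,
\begin{gather*}
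 T^{12}_i\approx\Bigl((z_I-4)A_I-2A_I^3+6\sum_J\av{A_IA_J}A_J\Bigr)x_i+\Bigl(\tr A_I-3\sum_J\av{H_{IJ}A_J}\Bigr)x_i.
\end{gather*}
We have $A_I^3\approx\chi_I+3a_I$ and $\av{A_IA_J}\approx\delta_{IJ}+\av{a_I\chi_J}+\av{a_J\chi_I}$. Hence the first bracket is $\approx\hat a_I$. We call the second bracket $\hat\beta_I$. By (\ref{trace}) it equals $\beta_I+O(n^{-2/5})$.

\smallskip

Finally, let $i\neq j$. At $y=0$ the product $\av{\lambda_{il},\mu_{mj}}$ vanishes unless $(l,m)=(j,i)$, and in that case $N_{lm}$ vanishes. Thus $T^{22}_{ij}$ is a linear form in $y$ up to $O(\abs{y}^2)$. At the cost of an error $O(n^{-2/5}\abs{y})$ we may compute this form with $A_I=\chi_I$, $\theta_I=n-4$ and $\av{\,\cdot\,}$ in place of $\tau$, while the factors $\tr A_I$ keep their values (\ref{trace}). Then $\lambda_{ii}=\mu_{jj}=0$. So only the terms $(l,m)=(j,i)$ and $l=m\notin\{i,j\}$ contribute to the linear part of $\sum N_{lm}\av{\lambda_{il},\mu_{mj}}$. For the first one we use
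\begin{gather*}
 N_{ji}=-\av{x_i,H_{ji}x_j}+O(\abs{y}^2),\qquad\av{\lambda_{ij},\mu_{ij}}=\av{A_iA_j}^2-2\av{B_{ij}H_{ij}}+O(\abs{y}).
\end{gather*}
For the others we use that, for $F_1,\dots,F_4\in\cD$,
\begin{gather*}
 \av{F_1x_i\wedge F_2x_l,\,F_3x_j\wedge F_4x_l}=\av{F_2F_4}\av{x_i,F_1F_3x_j}+O(\abs{y}^2).
\end{gather*}
Since $\av{x_i,x_j}=0$, the linear part is $\av{x_i,F_{ij}x_j}$ with
\begin{multline*}
 F_{ij}=\bigl(2\av{B_{ij}H_{ij}}-\av{A_iA_j}^2\bigr)H_{ji}\\
 +\sum_{l\neq i,j}\bigl(\av{A_lA_j}B_{il}+\av{A_iA_l}B_{lj}-B_{il}B_{lj}+\av{B_{il}A_l}A_j\bigr).
\end{multline*}
If $i$ and $j$ lie in the same triple, then $F_{ij}=F_{ji}$, and the linear part of $T^{22}_{ij}$ vanishes. Suppose that they lie in triples $I<J$, and write $B=B_{IJ}$, $\chi=\chi_I\chi_J$. The first two terms in the sum over $l$ add up to $4B$. The third is symmetric in $i$ and $j$. By (\ref{trace}) the fourth adds up to $(\tr A_I-\av{B\chi_J})\chi_J-\beta_I\chi_J$. Hence
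\begin{multline*}
 F_{ij}-F_{ji}=4\av{B\chi}\chi-4\av{B^2}B+8B-\av{B\chi_J}\chi_J-\av{B\chi_I}\chi_I\\
 +(\tr A_I-\beta_I)\chi_J-(\tr A_J-\beta_J)\chi_I.
\end{multline*}
The first three terms of $T^{22}_{ij}$ in Lemma\,\ref{exact} cancel $8B$ and the two traces. With $B=\chi+b_{IJ}$, what remains is $\hat b_{IJ}+O(\abs{p''}^2)$.
\end{proof}

\begin{remark}
With single columns instead of triples, the factor $6$ in $\hat a_I$ would be $2$, and $\cJ'$ would be singular for $h\ge2$. Lemma\,\ref{wclass} needs an odd number of columns.
\end{remark}

\bigskip

\section{The linear part of the tension field}
\label{linear}
In this section we invert the linear part of $T$ with bounds that are uniform in~$n$.

\smallskip

Let $K=\prod_s\OO(n_s)$, with identity component $K_0$. Let $\Gamma\subset\OO(r)$ be the group of signed permutation matrices that preserve each triple. We call $Z:\SO(n)\to\aso(n+r)$ {\em admissible} if it depends only on the frame $\bar x=(x_1,\dots,x_r)$ and
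\begin{gather*}
 Z(\kappa\bar x\pi^{-1})=\diag(\kappa,\pi)\,Z(\bar x)\,\diag(\kappa,\pi)^{-1}\qquad\text{for all }\kappa\in K,\ \pi\in\Gamma.
\end{gather*}
The elements of the finite dimensional space
\begin{gather*}
 \cK=\{Z[A,B]\mid A_I\in\cD,\ B_{IJ}=-B_{JI}\in\cD'\}
\end{gather*}
are admissible. We define
\begin{gather*}
 \delta Z=\sum_\nu\partial_\nu Z\,X_\nu,\qquad LZ=\Delta Z+\sk\delta Z+n(1-E)Z+nZ(1-E).
\end{gather*}
The sums over $\nu$ do not depend on the orthonormal basis. Hence $L$ and $T(\,\cdot\,,\Theta_p)$ preserve admissibility. Moreover, $L$ preserves each of the three blocks, and it preserves $\cK$ by (\ref{casimir}) and (\ref{laplace}). We use the Haar measure of mass one. Let $\cK^\perp$ be the $L^2$-orthogonal complement of $\cK$ among the admissible maps, and let $\Pi$, $\Pi^\perp$ be the projections onto $\cK$, $\cK^\perp$. They preserve the blocks, too.

\subsection{The spectral gap}
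Put $\tilde x=\diag(x,1)\in\SO(n+r)$ and
\begin{gather*}
 \Delta'Z=\tilde x\,\Delta(\tilde x\tp Z\tilde x)\,\tilde x\tp=\sum_\nu(\partial_\nu-\ad X_\nu)^2Z.
\end{gather*}
This operator commutes with $\Delta$. Since $\sk\delta Z=-\sum[X_\nu,\partial_\nu Z]$, formula (\ref{casimir}) yields
\begin{gather}
\label{split}
 L=\tfrac12(\Delta+\Delta')+\Lambda,
\end{gather}
where $\Lambda$ multiplies the blocks $11$, $12$, $22$ by $n-2$, $\frac{3n-1}{2}$, $2n$, respectively. In particular, $L$ is self-adjoint.

\begin{lemma}
\label{gap}
We have $L\le-n/3$ on $\cK^\perp$.
\end{lemma}

\begin{proof}
On the matrix coefficients of the representation of $\SO(n)$ with highest weight $(k_1,k_2,\dots)$, the operator $-\Delta$ has the eigenvalue $\sum k_i(k_i+n-2i)$. So its spectrum begins with $0$ (constants), $n-1$ (linear functions), and $2n-4$, $2n$ (quadratic polynomials). All other eigenvalues are at least $3n-9$.

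By (\ref{split}) it suffices to consider $0\neq Z\in\cK^\perp$ that is concentrated in one of the three blocks and satisfies $\Delta Z=-\lambda Z$, $\Delta'Z=-\lambda'Z$. The entries of $\tilde x\tp Z\tilde x$ are invariant under left multiplication by $K_0$, which fixes no non-zero vector. Hence they are constant if $\lambda'\le n-1$.

{\em Block $11$.} If $\lambda\le n-1$, then $Z^{11}$ is affine and even in $\bar x$, hence constant. A skew-symmetric matrix that commutes with $K$ is zero. If $\lambda'\le n-1$, then $x\tp Z^{11}x$ is constant. It commutes with all diagonal matrices in $\SO(n)$, because $Z^{11}$ is invariant under sign changes of the columns, and so it is zero. Thus $\lambda,\lambda'\ge2n-4$, and the eigenvalue of $L$ is at most $2-n$.

{\em Block $12$.} If $\lambda\le n-1$ or $\lambda'\le n-1$, then $Z^{12}$ is affine in $\bar x$. Equivariance under $K$ and $\Gamma$ forces its columns to be $A_Ix_i$ with $A_I\in\cD$, so that $Z\in\cK$. Thus $\lambda,\lambda'\ge2n-4$, and the eigenvalue is at most $(7-n)/2$.

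{\em Block $22$.} Here $\lambda=\lambda'$. If $\lambda\le2n$, then the entries are $K_0$-invariant polynomials of degree at most two, that is, linear combinations of the $\av{x_l,Fx_m}$ with $F\in\cD$. Equivariance under $\Gamma$ again forces $Z\in\cK$. Thus $\lambda\ge3n-9$, and the eigenvalue is at most $9-n$.
\end{proof}

\subsection{Weighted estimates}
We use the weight $\rho=1+n\abs{y}^2\le Cn$ and the norms
\begin{gather*}
 \norm{v}=\sup\,\abs{v}/\rho,\qquad\norm{\eta}_1=n\norm{\eta}+\sqrt n\,\norm{\nabla\eta}.
\end{gather*}
By (\ref{y}) there is a constant $1\le D\le C$ with $\Delta\rho\le-4n(\rho-D)$, and $\abs{\nabla\rho}^2\le Cn\rho$. It follows that $\Delta\rho^j\le-n(\rho^j-C)$ for $j=2,4$. For the heat semigroup $P_t=e^{t\Delta}$ we conclude
\begin{gather}
\label{moments}
 P_t\rho\le e^{-4nt}\rho+D,\qquad P_t(\rho^2)\le C\rho^2,\qquad\textstyle\int\rho\le D,\qquad\int\rho^4\le C.
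\end{gather}
For $i\neq j$ we have $\int\abs{Fx_i}^2=\tau(F^2)$ and $\int\av{x_i,Fx_j}^2=\frac{n(\tau(F^2)-\tau(F)^2)}{(n-1)(n+2)}$. Hence, if $\Pi v=Z[A,B]$, then
\begin{gather}
\label{projection}
 \abs{A}\le C\norm{v^{12}}_{L^2},\qquad\abs{B}\le C\sqrt n\,\norm{v^{22}}_{L^2},\qquad\norm{\Pi v}\le C\norm{v}.
\end{gather}

The Ricci curvature of $\SO(n)$ is $(n-2)/2$. Therefore the reverse Poincar\'e inequality \cite[Section\,4.7]{bgl} and Wang's Harnack inequality (\cite{wang}, see also \cite[Section\,5.6]{bgl}) hold in the following form, for continuous functions $u$, $t>0$ and $x,x'\in\SO(n)$:
\begin{gather}
\label{poincare}
 2t\,\abs{\nabla P_tu}^2\le P_t(u^2),\\
\label{harnack}
 (P_t\abs{u})^2(x)\le P_t(u^2)(x')\exp\frac{(n-2)\dist(x,x')^2}{2(e^{(n-2)t}-1)}.
\end{gather}

We call the set $\{\rho\le30D\}$ the {\em core}. By (\ref{moments}) its measure is at least $1/2$.

\begin{lemma}
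\label{core}
Any two $K_0\times\SO(n-r)$-orbits in the core have distance at most $C_1/\sqrt n$, where $1\le C_1\le C$.
\end{lemma}

\begin{proof}
Write the component of $\bar x$ in $\R^{n_s}$ as $O_sG_s^{1/2}$, where $O_s$ is an orthonormal $r$-frame and $G_s=n_s/n+O(\abs{y})$ is the Gram matrix. Move each $G_s$ linearly to the scalar matrix $n_s/n$ and keep the $O_s$ fixed. The relation $\sum G_s=1$ is preserved, so this is a path of orthonormal frames. Along it the eigenvectors of $G_s^{1/2}$ are constant and the eigenvalues are monotone. Hence its length is $O(\abs{y})=O(n^{-1/2})$, and its horizontal lift to $\SO(n)$ is not longer. The path ends in the set $\{y=0\}$, which is a single orbit because $n_s>r$.
\end{proof}

\begin{theorem}
\label{estimate}
For every continuous $v\in\cK^\perp$ the solution $\eta\in\cK^\perp$ of $L\eta=v$ satisfies $\norm{\eta}_1\le C\norm{v}$.
\end{theorem}

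\begin{proof}
The solution exists by Lemma\,\ref{gap} and is of class $C^1$ by elliptic regularity. Lemma\,\ref{gap} and (\ref{moments}) give $\norm{\eta}_{L^2}\le C\norm{v}/n$.

By (\ref{split}) we have $e^{tL}=e^{t\Lambda}P_{t/2}\,e^{t\Delta'/2}$. Here $\Lambda\le2n$, and $e^{t\Delta'/2}$ is conjugate to $P_{t/2}$ by a pointwise isometry. Applying (\ref{poincare}) to each entry we obtain
\begin{gather}
\label{semigroup}
 \abs{e^{tL}Z}\le e^{2nt}P_t\abs{Z},\qquad\abs{\nabla e^{tL}Z}\le e^{2nt}\,t^{-1/2}\bigl(P_t\abs{Z}^2\bigr)^{1/2}.
\end{gather}
Now $\eta=e^{tL}\eta-\int_0^te^{sL}v\,ds$, and hence
\begin{gather}
\label{duhamel}
 \abs{\eta}\le e^{2nt}\bigl(P_t\abs{\eta}+t(\rho+D)\norm{v}\bigr)\qquad\text{for all }t>0.
\end{gather}

Outside the core we take $t=1/n$. There $e^2P_t\rho\le e^{-2}\rho+e^2D\le\rho/2$, and so $\abs{\eta}/\rho\le\frac12\norm{\eta}+C\norm{v}/n$.

In the core we choose $t$ with $e^{(n-2)t}=1+C_1^2$. Then $e^{2nt}\le C$ and $t\le C/n$. The function $P_t\abs{\eta}^2$ is constant on the orbits of $K_0\times\SO(n-r)$. By Lemma\,\ref{core} and (\ref{harnack}) we thus have $(P_t\abs{\eta})^2(x)\le2P_t(\abs{\eta}^2)(x')$ for all $x,x'$ in the core. Averaging over $x'$ gives $P_t\abs{\eta}(x)\le2\norm{\eta}_{L^2}$. So (\ref{duhamel}) yields $\abs{\eta}\le C\norm{v}/n$ in the core.

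The two cases together show $\norm{\eta}\le C\norm{v}/n$. Finally, we differentiate the formula for $\eta$ with $t=1/n$. By (\ref{semigroup}) and (\ref{moments}) this gives
\begin{gather*}
 \norm{\nabla\eta}\le C\bigl(\sqrt n\,\norm{\eta}+\norm{v}/\sqrt n\bigr)\le C\norm{v}/\sqrt n.\qedhere
\end{gather*}
\end{proof}

\bigskip

\section{Solutions of the non-linear equation}
\label{nonlinear}
In this section we prove Theorem\,C. Let $\eta$ be an admissible map of class $C^1$ with
\begin{gather}
\label{ball}
 \norm{\eta}_1\le n^{-3/10}.
\end{gather}
Then $\abs{\eta}\le Cn^{-3/10}$, so Lemma\,\ref{close} applies to $Z_p+\eta$. We write
\begin{gather}
\label{decomposition}
 T(Z_p+\eta,\Theta_p)=T(Z_p,\Theta_p)+L\eta+\cN_p\eta+\cR_p(\eta),\qquad\cN_p\eta=\sk(\delta\eta\cdot Z_p).
\end{gather}
The term $\cR_p(\eta)$ contains no second derivatives. The main point of the next lemma is that the sum over the $\frac{n(n-1)}{2}$ indices $\nu$ in $Q$ can be controlled.

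\begin{lemma}
\label{remainder}
The operator $\cN_p$ maps the block $11$ to the block $12$, the block $12$ to the block $22$, and the block $22$ to zero. Moreover,
\begin{gather*}
 \abs{\cN_p\eta}\le C\sqrt\rho\,\abs{\nabla\eta},\qquad
 \abs{\cR_p(\eta)}\le C\bigl(\abs{\eta}+\abs{\nabla\eta}+\abs{\nabla\eta}^2+\sqrt n\,\abs{\eta}\abs{\nabla\eta}\bigr).
\end{gather*}
\end{lemma}

\begin{proof}
The first claim holds because $Z_p^{11}=0$ and the last $r$ columns of $\delta\eta$ vanish.

Fix $x$, and take the $x_{i'}\wedge x_i$ with $i<i'\le n$ as the basis $X_\nu$. Only those with $i\le r$ contribute to $\delta\eta$. For $u\in\R^n$ the Cauchy-Schwarz inequality therefore gives
\begin{gather*}
 \abs{\delta\eta\cdot u}^2\le\abs{\nabla\eta}^2\Bigl(n\sum_{i\le r}\av{x_i,u}^2+r\abs{u}^2\Bigr).
\end{gather*}
Since $\av{x_i,A_jx_j}=O(\abs{y}+1/n)$, this proves the bound for $\cN_p\eta$. It also shows $\abs{\delta\eta\cdot\eta}\le C\sqrt n\,\abs{\eta}\abs{\nabla\eta}$.

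For admissible $Z$ we have
\begin{gather*}
 Q=\delta Z+\delta Z\cdot Z-\sum_\nu(\partial_\nu Z)^2+Q',\qquad Q'=\sum_\nu\partial_\nu Z\,(M^{-1}-1)(X_\nu M-\partial_\nu Z).
\end{gather*}
The third term is symmetric. With $\Theta'=\Theta_p-n(1-E)=O(1)$ we get
\begin{gather*}
 T(Z,\Theta_p)=LZ+\Theta'Z+Z\Theta'+\sk(\delta Z\cdot Z)+\sk Q'.
\end{gather*}
The non-zero rows of $\delta Z_p$ are the vectors $(A_i-\tr A_i)x_i$, so $\abs{\delta Z_p}\le C$. It remains to estimate the change of $\sk Q'$.

Let $V_s\subset\R^{n_s}$ be spanned by the components of $x_1,\dots,x_r$. Put $V=\bigoplus V_s$, and let $P$ be the orthogonal projection onto $V\oplus\R^r$. The stabilizer of $\bar x$ in $K$ is the product of the orthogonal groups of the complements of the $V_s$ in $\R^{n_s}$. A skew-symmetric matrix $Y$ that commutes with this group satisfies $Y=PYP$. This applies to $Z(x)$ and to $\sk Q'(x)$. Hence $M^{-1}-1=P(M^{-1}-1)P$, and
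\begin{gather*}
 \sk Q'=\sk\sum_\nu(P\,\partial_\nu Z\,P)(M^{-1}-1)(X_\nu M-\partial_\nu Z)P.
\end{gather*}
Now choose the basis adapted to $\aso(n)=\aso(V)\oplus(V\wedge V^\perp)\oplus\aso(V^\perp)$. For $X\in\aso(V^\perp)$ we have $\partial_XZ=0$. For $X\in V\wedge V^\perp$ we have $P\,\partial_XZ\,P=0$, because the element of $K$ that is $1$ on $V$ and $-1$ on $V^\perp$ fixes $\bar x$ and conjugates $X$ to $-X$. So at most $(qr)^2$ summands are left. We have $\abs{\partial_XZ_p}\le C$ for each unit vector $X$, and $M^{-1}=O(1)$. Thus each summand changes by $O(\abs{\eta}+\abs{\nabla\eta}+\abs{\nabla\eta}^2)$ when $Z_p$ is replaced by $Z_p+\eta$.
\end{proof}

Since $\rho\le Cn$, the lemma implies $\norm{\cN_p\eta}\le C\norm{\eta}_1$ and, under the assumption (\ref{ball}),
\begin{gather}
\label{small}
 \norm{\cR_p(\eta)}\le Cn^{-3/5},\qquad\abs{\cN_p\eta}+\abs{\cR_p(\eta)}\le Cn^{-4/5}\rho^2.
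\end{gather}

\begin{proof}[Proof of Theorem\,C]
Let $\mathcal C$ be the set of all $(p,\eta)$ with $\eta\in C^1\cap\cK^\perp$ that satisfy (\ref{box}) and (\ref{ball}). It is closed, bounded and convex. We construct a self-map $(p,\eta)\mapsto(p_*,\eta_*)$ of $\mathcal C$ whose fixed points are solutions.

The operator $\cS=L^{-1}\Pi^\perp\cN_p$ is bounded by $C$ in the norm $\norm{\cdot}_1$, by Theorem\,\ref{estimate} and (\ref{projection}). Lemma\,\ref{remainder} shows $\cS^3=0$. Put
\begin{gather*}
 \eta_*=-(1-\cS+\cS^2)\,L^{-1}\Pi^\perp\bigl(T(Z_p,\Theta_p)+\cR_p(\eta)\bigr).
\end{gather*}
By Lemma\,\ref{expansion} we have $\Pi^\perp T(Z_p,\Theta_p)=\Pi^\perp R_p$ and $\norm{R_p}\le Cn^{-2/5}$. Together with (\ref{small}) this gives
\begin{gather*}
 \norm{\eta_*}_1\le Cn^{-2/5}\le n^{-3/10}.
\end{gather*}

Next write
\begin{gather*}
 \Pi\bigl(T(Z_p,\Theta_p)+\cN_p\eta+\cR_p(\eta)\bigr)=Z[\tilde a+\tilde\beta,\tilde b],\qquad\tilde a_I,\tilde b_{IJ}\in\cD',\quad\tilde\beta_I\in\R.
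\end{gather*}
By Lemma\,\ref{expansion}, (\ref{moments}) and (\ref{small}), the blocks $12$ and $22$ of $R_p+\cN_p\eta+\cR_p(\eta)$ have $L^2$-norms $O(n^{-1/2})$ and $O(n^{-4/5})$, respectively. Hence (\ref{projection}) yields
\begin{gather*}
 \tilde a=\cJ'p'+O(n^{-1/2}),\qquad(\tilde\beta,\tilde b)=\cJ''p''+O(n^{-3/10}).
\end{gather*}
We put $p'_*=p'-(\cJ')^{-1}\tilde a$ and $p''_*=p''-(\cJ'')^{-1}(\tilde\beta,\tilde b)$. Then
\begin{gather*}
 \abs{p'_*}\le Cn^{-1/2}\le n^{-2/5},\qquad\abs{p''_*}\le Cn^{-3/10}\le n^{-1/5}.
\end{gather*}

So $\mathcal C$ is mapped continuously into itself. For fixed $n$ the operator $L^{-1}\Pi^\perp$ is compact from $C^0$ to $C^1$. Schauder's theorem therefore provides a fixed point $(p,\eta)$. Applying $L(1+\cS)$ to $\eta=\eta_*$ we see that $\Pi^\perp$ annihilates (\ref{decomposition}). Since $p=p_*$ and $L\eta\in\cK^\perp$, so does $\Pi$. Thus $Z=Z_p+\eta$ is a $C^1$ weak solution of the semilinear elliptic system $T(Z,\Theta_p)=0$, and hence smooth. By Lemma\,\ref{cayley} the map $\psi(x)=f_Z(x)x$ is harmonic. By Lemma\,\ref{close} it differs from $w$ by at most $Cn^{-1/5}\le n^{-1/6}$.

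We have imposed finitely many conditions on $n$, each of the form $n\ge C$. They all hold for $n\ge(2h)^c$ with a suitable absolute constant $c$.
\end{proof}

\bigskip

\section{The degrees of continuous self-maps}
\label{degrees}
In this section we prove Theorem\,D and Theorem\,B. The notation is independent of the previous sections.

\smallskip

Let $n\ge16$ and $\ell=\lfloor n/2\rfloor$. A self-map of $\SO(n)$ lifts to a self-map $f$ of $\Spin(n)$ of the same degree $d$. Let $I$ be the augmentation ideal of the complex representation ring of $\Spin(n)$. By Hodgkin's theorem \cite{hodgkin}, $K^*(\Spin(n))$ is the exterior algebra over the lattice $Q=I/I^2$ of rank $\ell$. On indecomposables, $f^*$ induces an endomorphism $F$ of $Q$ with $\det F=d$.

The Chern character and the cohomology suspension identify $Q\otimes\Q$ with the indecomposable Weyl group invariant polynomials in $t_1,\dots,t_\ell$. A representation corresponds to its character modulo constants and products. By naturality of the Chern character, $F$ preserves the degree of these polynomials. A basis consists of the power sums $p_j=\sum t_i^j$ for even $j$ with $2\le j<n$ and, if $n$ is even, of $e=t_1\cdots t_\ell$. Let $\phi_j$ be $j!/2$ times the coefficient of $p_j$, and let $\varepsilon$ be twice the coefficient of $e$.

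Let $V$ be the standard representation and $v_i=\lambda^i(V-n)$. The lattice $Q$ is spanned by the $v_i$ and the class of the spin representation $\Sigma$ for odd $n$, and by the $v_i$ and the classes of the half-spin representations $\Sigma^\pm$ for even $n$. Newton's formula gives $\psi^i(V-n)=(-1)^{i-1}i\,v_i$ in $Q$, where $\psi^i$ is the Adams operation. The character of $\Sigma$, and that of $\Sigma^++\Sigma^-$, is $2^\ell\prod\cosh(t_i/2)$, which equals $2^\ell\sum\log\cosh(t_i/2)$ modulo constants and products. The character of $\Sigma^+-\Sigma^-$ reduces to $e$. With the Bernoulli numbers $B_j$ we obtain
\begin{gather*}
 \phi_j(v_i)=(-1)^{i-1}i^{j-1},\qquad\varepsilon(v_i)=0,\qquad\varepsilon(\Sigma^\pm)=\pm1,\\
 \phi_j(\Sigma)=2^{\ell-1}(2^j-1)B_j/j,\qquad\phi_j(\Sigma^\pm)=2^{\ell-2}(2^j-1)B_j/j.
\end{gather*}
Unless $n=2j$, the part of even degree $j$ is one-dimensional. Then $\phi_j\circ F=d_j\phi_j$ with an integer $d_j=\phi_j(Fv_1)$. The degree $d$ is the product of these $d_j$ and, for even $n$, of the determinant of $F$ in degree $\ell$, which is an integer as well.

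\begin{proof}[Proof of Theorem\,D]
Let $n$ be odd and $p$ an odd prime. Since $\Sigma^2$ is a sum of exterior powers of $V$, the $v_i$ span $Q$ after localization at $p$. If $j\equiv j'\bmod(p-1)$, then $\phi_j\equiv\phi_{j'}\bmod p$ by Fermat's theorem, and hence $d_j\equiv d_{j'}\bmod p$. So if $p$ divides one $d_j$, it divides at least $\lfloor(n-1)/(p-1)\rfloor$ of them. If $d=-1$, then all $d_j$ are $\pm1$ and congruent modulo $3$. They are therefore equal, and $\ell$ is odd.

We turn to the prime $2$, for arbitrary $n$. By the von Staudt-Clausen theorem $2B_j$ is a $2$-adic integer. As $\ell\ge8$, the values of $\phi_j$ on the spin and half-spin representations are even $2$-adic integers. Hence all $\phi_j$ are $2$-integral and congruent modulo $2$, and all $d_j$ have the same parity. If they are even, then $2^{\ell-2}$ divides~$d$.

Suppose that all $d_j$ are odd and $d$ is even. Then $n=2\ell$. Over the $2$-adic integers $\Z_2$ we have the Fitting decomposition $Q\otimes\Z_2=Q_0\oplus Q_1$, where $F$ is topologically nilpotent on $Q_0$ and invertible on $Q_1$. The summand $Q_0$ is non-zero and lies in degree $\ell$, while $Q_1$ contains all homogeneous elements of the other degrees. Choose $u\in Q_0$ and a $\Z_2$-valued functional $\omega$ with $\omega(u)=1$ and $\omega(Q_1)=0$. Then $\omega=\alpha\varepsilon+\alpha'\phi_\ell$, where the second term is absent for odd $\ell$. Evaluation at $v_1$ and $\Sigma^+$ shows $\alpha,\alpha'\in\Z_2$. For even $\ell$ we have $\phi_\ell(u)\equiv\phi_2(u)=0\bmod2$. Hence $\varepsilon(u)$ is odd.

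Let $\zeta$ be the non-trivial element in the kernel of $\Spin(n)\to\SO(n)$. Evaluation of characters at $\zeta$ maps $v_i$ to $0$ and $\Sigma^\pm-2^{\ell-1}$ to $-2^\ell$. So it maps $I$ to $2^\ell\Z$ and $I^2$ to $4^\ell\Z$. Division by $2^\ell$ gives a homomorphism $\nu:Q\to\Z/2^\ell$ with $\nu\equiv\varepsilon\bmod2$. In particular, $\nu(u)$ is odd. We have $\nu\circ\psi^3=\nu$ because $\zeta^3=\zeta$, and $\psi^3u=3^\ell u$ because $u$ has degree $\ell$. Thus $2^\ell$ divides $3^\ell-1$. As in \cite{aa}, this forces $\ell\in\{1,2,4\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem\,B]
Clearly (i) implies (ii). We may assume $c\ge4$. Then $n\ge16$, and the prime powers in Theorem\,D exceed $\abs{d}$ if $d\neq0$. Hence (ii) implies (iii).

Assume (iii). Constant maps, the identity and the inversion are harmonic, and the inversion has degree $(-1)^{n(n-1)/2}$. This leaves the case where $n$ is even and $d$ is odd. Both singular orbits of the action of $\SO(n-1)\times\SO(n-1)$ on $\SO(n)$, for which $g=1$, have the odd codimension $n-1$. Its $d$-map therefore has degree $d$, and it is homotopic to a harmonic map by Theorem\,A.
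\end{proof}

\end{document}
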